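\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\sch}[2]{[\![#1,\,#2]\!]}
\newcommand{\LA}{$\mathcal{LA}$}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\an}[1]{\underline{#1}}
\let\phi=\varphi
\let\Ga=\Gamma
\let\Om=\Omega
\let\La=\Lambda
\let\om=\omega
\let\da=\partial

\begin{document}

\title{{\bf DOUBLE LIE ALGEBROIDS AND THE SCHOUTEN BRACKET}
\thanks{2020 {\em Mathematics Subject Classification.}
Primary 53D17. Secondary 17B62, 17B66, 22A22, 58H05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{INTRODUCTION}

Whether Lie algebra structures on a vector space and on its dual form a
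Lie bialgebra can be read off from a single larger object, the double of
Drinfel'd \cite{Drinfeld}. For Lie bialgebroids \cite{MX} there are two
such objects. One is the Courant algebroid of Liu, Weinstein and Xu
\cite{LWX}. The other, which is our subject, is Mackenzie's cotangent
double \cite{Notions}.

Mackenzie considers a double vector bundle, as in
Figure~\ref{fig:intro}(a), whose four sides are Lie algebroids. He calls
it a {\em double Lie algebroid} when it satisfies three conditions,
concerning the linear structures (I), the anchors (II), and the two duals
of $D$ (III). His analogue of the Manin triple theorem states that Lie
algebroid structures on $A$ and $A^*$ form a Lie bialgebroid if and only
if the structures which they induce on Figure~\ref{fig:intro}(b) form a
double Lie algebroid. Two companion theorems identify the double Lie
algebroids of zero core with matched pairs, and show that \LA-groupoids
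differentiate to double Lie algebroids. The proofs use triple vector
bundles, the criterion \cite[6.2]{MX} for a Lie bialgebroid, and the
duality between \LA-groupoids and Poisson groupoids.

\begin{figure}[htb]
$$
\begin{matrix}
D&\longrightarrow&B\\[3pt]
\Big\downarrow&&\Big\downarrow\\[6pt]
A&\longrightarrow&M\\[3pt]
&\mbox{(a)}&
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
T^*A&\longrightarrow&A^*\\[3pt]
\Big\downarrow&&\Big\downarrow\\[6pt]
A&\longrightarrow&M\\[3pt]
&\mbox{(b)}&
\end{matrix}
$$
\caption{\ \label{fig:intro}}
\end{figure}

The theory has since been recast several times. Voronov \cite{Voronov}
proved that a double Lie algebroid amounts to two commuting homological
vector fields on the supermanifold obtained by reversing both parities of
$D$, and found in the process that Condition~II is redundant. With
Roytenberg's Hamiltonian description of Lie bialgebroids
\cite{Roytenberg}, this yields the theorem on $T^*A$. Mackenzie then
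shortened his definition, and with it his arguments \cite{Crelle}.
Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} turned the
definition into a system of equations for two representations up to
homotopy. Meinrenken and Pike \cite{MP} gave a classical form of Voronov's
theorem by constructing three Weil algebras.

In this paper we prove Mackenzie's theorems, with the original three
conditions, without first translating the definition into another
language. Let $E$ and $P$ be the duals of $D$ over $A$ and over $B$. The
differential of $D\to B$ and the differential in Condition~III are
restrictions of one operator, the Poisson differential of the ordinary
manifold $P$. Moreover the Schouten bracket $\sch{\ }{\ }$ of multivector
fields on $P$ relates the bracket $[\ ,\ ]$ in Condition~III to the anchor
in Condition~II, by a formula
$$
[u,\om] = -\sch{u}{\delta\om}
$$
in which $\delta$ is pullback by the anchor. One application of the Jacobi
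identity then shows that Condition~II is part of Condition~III. No
supermanifold, Weil algebra, triple vector bundle or system of structure
equations is needed. The criterion \cite[6.2]{MX} is not assumed, and
comes out as a by-product.

We set up the Schouten bracket in \S\ref{sect:dvb}, dispose of
Condition~I in \S\ref{sect:one}, and prove the formula in
\S\ref{sect:dla}. The main result, Theorem~\ref{thm:manin}, follows at
once in \S\ref{sect:manin}. The two companion theorems are deduced by the
same method in \S\ref{sect:mp} and \S\ref{sect:gpd}. No result proved in
\cite{Notions} is used.

What is offered as new is the argument of Proposition~\ref{prop:key} and
the proofs built on it. The theorems are Mackenzie's, and the reduction
in Theorem~\ref{thm:reduce} is Voronov's. The idea of viewing the
structures on $D$ and on its duals together also comes from
\cite{Voronov}, and the pairing of Lemma~\ref{lem:pair} is closely related
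to the duality pairings of \cite{MP}. Other debts are noted where they
occur.

\section{FORMS ON A DOUBLE VECTOR BUNDLE AND ITS DUAL}
\label{sect:dvb}

For a vector bundle $V\to N$ write $\La(V) = \Ga(\wedge V^*)$. We call its
elements {\em forms} and write $|u|$ for the degree. Forms of degree $0$
and $1$ are also regarded as functions on $V$. A derivation of $\La(V)$ is
determined by its values on the base and fibre coordinates, and in this
sense we say that they {\em generate} $\La(V)$. Schouten brackets are
normalized so that $[X,f]=X(f)$, so that $[u,\cdot\,]$ is a derivation of
degree $|u|-1$, and so that
$[u,w]=-(-1)^{(|u|-1)(|w|-1)}[w,u]$. We use four standard facts.

\medskip

(A) Lie algebroid structures on $V$ correspond to differentials $d$ on
$\La(V)$. A vector bundle map is a Lie algebroid morphism if and only if
pullback by it commutes with $d$ \cite{Vaintrob}.

\medskip

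(B) They also correspond to Poisson structures $\pi$ on $V^*$ which are
{\em linear}, that is, homogeneous of degree $-1$ under the dilations. The
bracket and anchor of $V$ are given by the Poisson brackets of fibrewise
linear and fibrewise constant functions. The vertical lift embeds $\La(V)$
in the multivector fields on $V^*$ as a subalgebra on which the Schouten
bracket vanishes, and there $d=\sch{\pi}{\cdot\,}$ \cite{GU,Book}.

\medskip

(C) A form $\om\in\La(V)$ has two lifts to forms on $TV\to TN$. The lift
$\om\mapsto\om^v$ is pullback by $TV\to V$. The lift $\om\mapsto\om^T$
sends a function on $V$ of degree $\leq 1$ to its differential, regarded
as a function on $TV$, and satisfies
$(\om\om')^T=\om^T\om'^{\,v}+\om^v\om'^{\,T}$. The lifts generate
$\La(TV)$. If $V$ is a Lie algebroid, its {\em tangent prolongation} is
the structure on $TV\to TN$ for which $d$ commutes with both lifts. Under
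the tangent pairing it is dual to the tangent Poisson structure on $TV^*$,
\begin{equation}\label{eq:tan}
\{F^T,G^T\}=\{F,G\}^T,\qquad \{F^T,G^v\}=\{F,G\}^v,\qquad \{F^v,G^v\}=0,
\end{equation}
where $F,G$ are functions on $V^*$ \cite{GU}, \cite[\S5]{MX}. The same
equations say that this Poisson structure is dual to the cotangent Lie
algebroid of $V^*$, for which $[\dd F,\dd G]=\dd\{F,G\}$ and the anchor is
$\dd F\mapsto\{F,\cdot\,\}$.

\medskip

(D) If $V$ and $V^*$ are both Lie algebroids, then $\La(V)$ has the
differential of $V$ and the Schouten bracket of $V^*$. Define the
{\em defect}
$$
\SD(u,w)=d[u,w]-[du,w]-(-1)^{|u|-1}[u,dw].
$$
The pair $(V,V^*)$ is a {\em Lie bialgebroid} if $\SD=0$. This condition
is symmetric in $V$ and $V^*$ \cite[3.10]{MX}, \cite{KS}, and is
unaffected by reversing the sign of either structure. Since $\SD$ is
graded skew-symmetric and is a derivation in each argument, it is enough
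to test it on generators.

\medskip

Now let $(D;A,B;M)$ be a double vector bundle with core $K$. We call
$D\to B$ and $A\to M$ {\em horizontal}, and the other two sides
{\em vertical}. Over a chart of $M$ there are coordinates $(x,a,b,c)$ on
$D$ such that $(x,a)$ and $(x,b)$ are linear coordinates on $A$ and $B$,
while $(a,c)$ and $(b,c)$ are fibre coordinates for $D\to B$ and $D\to A$
\cite{GR}. We suppress their indices. The two duals of $D$ are
$$
\begin{array}{lll}
E,\ \mbox{the dual of } D\to A, & \mbox{with coordinates } (x,a,\beta,\kappa)
  & \mbox{and pairing } \beta b+\kappa c,\\
P,\ \mbox{the dual of } D\to B, & \mbox{with coordinates } (x,b,\alpha,\kappa)
  & \mbox{and pairing } \alpha a+\kappa c.
\end{array}
$$
Each is a double vector bundle whose other side is $K^*$, with coordinates
$(x,\kappa)$. The difference of the two pairings,
\begin{equation}\label{eq:pairing}
\alpha a-\beta b,
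\end{equation}
does not involve $c$. It is the duality between $E\to K^*$ and $P\to K^*$
of Mackenzie and of Konieczna and Urba\'nski; see \cite[Ch.~9]{Book}.

Throughout, $\La(D)$ refers to $D\to B$ and $\La(E)$ to $E\to K^*$.
{\em Both bundles have dual $P$, so both algebras embed in the multivector
fields on $P$.} The generators become
$$
\begin{array}{lllll}
\La(D): & x, & b, & a=\da/\da\alpha, & c=\da/\da\kappa,\\
\La(E): & x, & \kappa, & a=\da/\da\alpha, & \beta=-\da/\da b.
\end{array}
$$
The two algebras share $\La(A)$, which is generated by $x$ and $a$, and
whose elements have zero Schouten bracket with both.

The {\em weight} of a form on $D$ or $E$ is its degree of homogeneity
under the dilations of $D\to A$ or $E\to A$. Write $y^k$ for the
coordinates $b,c$ taken together, and $\eta_k$ for the dual coordinates
$\beta,\kappa$. The forms of weight zero are those of $\La(A)$. The forms
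of weight one are the sums $\sum y^k\theta_k$ in $\La(D)$ and
$\sum u^k\eta_k$ in $\La(E)$, where $\theta_k,u^k\in\La(A)$. From the
table, $\sch{\eta_k}{y^l}$ is $-1$ if $k=l$ and $0$ otherwise. The Leibniz
rule therefore gives the following.

\begin{lem}\label{lem:pair}
We have $\sch{\sum u^k\eta_k}{\sum y^k\theta_k}=-\sum u^k\theta_k$. In
particular the Schouten bracket is a nondegenerate $\La(A)$-valued pairing
between the forms of weight one on $E$ and those on $D$.
\end{lem}

\section{THE CASE OF ONE BRACKET}
\label{sect:one}

Suppose that the two horizontal sides are Lie algebroids. Then $D$ is an
{\em \LA-vector bundle} over $A$ if the projection, zero section, scalar
multiplication and addition of $D\to A$ are Lie algebroid morphisms. The
next lemma is known \cite{Notions,GM,BCH}, and we include a proof.

\begin{lem}\label{lem:one}
Let $D\to B$ be a Lie algebroid and $\pi$ the dual Poisson structure on
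$P$. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $D$ is an \LA-vector bundle for some (necessarily unique)
Lie algebroid structure on $A$;
\item[{\rm (ii)}] the dilations $h_\lambda$, $\lambda>0$, of $D\to A$ are
automorphisms of $D\to B$;
\item[{\rm (iii)}] $\pi$ is linear over $K^*$.
\end{itemize}
In that case the Lie algebroid $E\to K^*$ dual to $\pi$ is an \LA-vector
bundle over the same Lie algebroid $A$, and the differentials of $\La(D)$
and $\La(E)$ are restrictions of $\sch{\pi}{\cdot\,}$.
\end{lem}

\pf
Clearly (i) implies (ii). If (ii) holds, $d$ preserves weight. It thus
restricts to $\La(A)$, making $A$ a Lie algebroid and the projection a
morphism. Pullback by the zero section, by multiplication by a scalar
$\lambda$, and by addition is the identity on $\La(A)$, and sends a form
$\theta$ of weight one to $0$, $\lambda\theta$, and
$\mathrm{pr}_1^*\theta+\mathrm{pr}_2^*\theta$ respectively. Since $d\theta$
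also has weight one, each pullback commutes with $d$ on generators. This
gives (i).

The inverse transpose of $h_\lambda$ is
$(x,b,\alpha,\kappa)\mapsto(x,\lambda b,\alpha,\lambda^{-1}\kappa)$. This
is dilation of $P$ by $\lambda$ over $K^*$ followed by dilation by
$\lambda^{-1}$ over $B$. As $\pi$ is linear over $B$, these maps preserve
$\pi$ if and only if $\pi$ is linear over $K^*$. So (ii) and (iii) are
equivalent.

Linearity over both $B$ and $K^*$ is a symmetric condition, so we may
apply the implication from (iii) to (i) with $E$ in place of $D$. By (B)
both differentials are restrictions of $\sch{\pi}{\cdot\,}$, and so they
agree on $\La(A)$.
\boom

\section{THE COMPATIBILITY CONDITIONS}
\label{sect:dla}

Suppose now that all four sides of $D$ are Lie algebroids.

\begin{df}[\cite{Notions}]\label{df:dla}
$D$ is a {\em double Lie algebroid} if the following hold.
\begin{itemize}
\item[{\rm I.}] $D$ is an \LA-vector bundle for the horizontal structures,
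and also for the vertical structures.
\item[{\rm II.}] The anchor $\Delta\colon D\to TA$ of $D\to A$ is a
morphism, over the anchor of $B$, from $D\to B$ to the tangent
prolongation $TA\to TM$. The same holds with $A$ and $B$ interchanged.
\item[{\rm III.}] The Lie algebroids $E$ and $E^*$ on $K^*$, dual to the
Poisson structures of $P$ and $E$, form a Lie bialgebroid. With these
structures the two duals of $D$ are \LA-vector bundles over $A$ and $B$.
\end{itemize}
\end{df}

Assume Condition~I for the rest of this section. By Lemma~\ref{lem:one}
and its vertical counterpart, the Lie algebroids in III exist and the
second sentence of III is automatic. (For the dual over $B$ one uses the
negative of (\ref{eq:pairing}), as the interchange of $A$ and $B$
dictates.) By (D), the first sentence of III is symmetric in $A$ and $B$.

Write $[\ ,\ ]$ for the Schouten bracket of $E^*$ on $\La(E)$, and $\SD$
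for the defect of $(E,E^*)$. In degrees $\leq1$ this bracket is the
Poisson bracket of $E$. That is linear over $A$, so $[\ ,\ ]$ lowers
weight by one. In particular it vanishes on $\La(A)\times\La(A)$.

By the definition of the Poisson structure of $E$, for $g\in\La(A)$ of
degree $\leq1$ we have
\begin{equation}\label{eq:anchor}
g^T\circ\Delta=\sum y^k\,[\eta_k,g].
\end{equation}
Here $[\eta_k,g]\in\La(A)$ and $|y^k|+|\eta_k|=1$, so the right side is a
form on $D$ of weight one and degree $|g|$. Thus $\Delta$ is a vector
bundle map from $D\to B$ to $TA\to TM$. It lies over the anchor of $B$,
because the projection $D\to B$ is a morphism of the vertical structures.
Define
$$
\delta\colon\La(A)\to\La(D),\qquad \delta\om=\Delta^*(\om^T).
$$
Since $\Delta^*(\om^v)=\om$, the map $\delta$ is a derivation with values
of weight one. By (A) and (C), {\em $\Delta$ is a Lie algebroid morphism
if and only if $d\delta=\delta d$.}

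\begin{prop}\label{prop:key}
For $u\in\La(E)$ and $\om\in\La(A)$,
\begin{align}
[u,\om]&=-\sch{u}{\delta\om},\label{eq:key}\\
\SD(u,\om)&=(-1)^{|u|}\,\sch{u}{d\delta\om-\delta d\om}.\label{eq:defect}
\end{align}
Hence $\Delta$ is a morphism if and only if $\SD$ vanishes on
$\La(E)\times\La(A)$.
\end{prop}

\pf
Both sides of (\ref{eq:key}) are derivations in $u$. They are also
derivations in $\om$, since $\sch{u}{\La(A)}=0$. So we may take $u$ and
$\om$ to be generators. If $u\in\La(A)$ both sides vanish. If $u=\eta_k$,
equality follows from (\ref{eq:anchor}) and Lemma~\ref{lem:pair}.

By the Jacobi identity, $d=\sch{\pi}{\cdot\,}$ is a derivation of
$\sch{\ }{\ }$. Applying it to (\ref{eq:key}) gives
$$
d[u,\om]=[du,\om]+(-1)^{|u|}\,\sch{u}{d\delta\om}.
$$
Since also $[u,d\om]=-\sch{u}{\delta d\om}$, we obtain (\ref{eq:defect}).
The last statement follows from Lemma~\ref{lem:pair}, because
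$d\delta\om-\delta d\om$ has weight one.
\boom

Applying this once as it stands and once with $A$ and $B$ interchanged, we
have proved the following.

\begin{thm}\label{thm:reduce}
Under Condition {\rm I}, $D$ is a double Lie algebroid if and only if
$\SD=0$.
\end{thm}

\section{THE COTANGENT DOUBLE OF A LIE BIALGEBROID}
\label{sect:manin}

Let $A$ and $B=A^*$ be Lie algebroids on $M$, with no compatibility
assumed, and take dual coordinates $(x,a)$ and $(x,b)$. The canonical
isomorphism $R\colon T^*A^*\to T^*A$ of \cite[\S5]{MX} is
$$
(a\,\dd b-c\,\dd x\ \mbox{ at }(x,b))\ \longmapsto\
(b\,\dd a+c\,\dd x\ \mbox{ at }(x,a)).
$$
Both $A$ and $A^*$ are Poisson manifolds, so $T^*A\to A$ and
$T^*A^*\to A^*$ are Lie algebroids. Transporting the second by $R$ makes
each side of $D=T^*A$ a Lie algebroid.

\begin{thm}\label{thm:manin}
These four structures make $T^*A$ a double Lie algebroid if and only if
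$(A,A^*)$ is a Lie bialgebroid.
\end{thm}

\pf
Here $K^*=TM$ and $E=TA$, with $(\dot x,\dot a)=(\kappa,\beta)$. By (C),
$E$ carries the tangent Poisson structure. Identify $P$ with $TA^*$ by
minus the transpose of $R$, that is, by
$(\dot x,\dot b)=(\kappa,-\alpha)$. Then $\pi$ is minus the tangent
Poisson structure, and (\ref{eq:pairing}) is $-(\dot b\,a+b\,\dot a)$,
which is minus the tangent pairing. Thus $\pi$ is linear over $TM$, and
since the two signs cancel, $E\to TM$ is the tangent prolongation of $A$.
By Lemma~\ref{lem:one}, $D$ is horizontally an \LA-vector bundle over the
given Lie algebroid $A$. Interchanging $A$ and $A^*$ replaces $R$ by
$R^{-1}$ and gives the vertical statement. So Condition~I always holds.

Let $[\ ,\ ]_0$ and $\SD_0$ be the bracket and the defect of $(A,A^*)$ on
$\La(A)$. The bracket of $\La(E)$ satisfies
$$
[\om^T,\om'^{\,T}]=[\om,\om']_0^T,\qquad
[\om^T,\om'^{\,v}]=[\om,\om']_0^v,\qquad
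[\om^v,\om'^{\,v}]=0.
$$
In degrees $\leq1$ this is (\ref{eq:tan}) for the Poisson manifold $A$,
and the Leibniz rule extends it to all degrees. As $d$ commutes with both
lifts,
\begin{equation}\label{eq:lifts}
\begin{gathered}
\SD(\om^T,\om'^{\,T})=\SD_0(\om,\om')^T,\qquad
\SD(\om^T,\om'^{\,v})=\SD_0(\om,\om')^v,\\
\SD(\om^v,\om'^{\,v})=0.
\end{gathered}
\end{equation}
The lifts generate $\La(E)$ and $\om\mapsto\om^v$ is injective. Hence
$\SD=0$ if and only if $\SD_0=0$, and Theorem~\ref{thm:reduce} completes
the proof.
\boom

By Proposition~\ref{prop:key} and the last two equations of
(\ref{eq:lifts}), the Poisson anchor $T^*A\to TA$ is a morphism if and
only if $\SD_0=0$. This is the criterion \cite[6.2]{MX}. The tangent
bialgebroid $(TA,TA^*)$ also appears in \cite{Notions}, where its
compatibility is deduced from that criterion.

\section{VACANT DOUBLES AND MATCHED PAIRS}
\label{sect:mp}

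Let $A$ and $B$ be Lie algebroids on $M$, and write $\an{X}$ for the
anchor of a section $X$ of either. Let $\rho$ be a representation of $A$
on the vector bundle $B$, and $\sigma$ one of $B$ on $A$. We use the same
letters for the induced representations on duals and exterior powers. For
$X,X_i\in\Ga A$ and $Y,Y_i\in\Ga B$ put
\begin{align*}
N_1&=\rho_X[Y_1,Y_2]-[\rho_XY_1,Y_2]-[Y_1,\rho_XY_2]
  -\rho_{\sigma_{Y_2}X}Y_1+\rho_{\sigma_{Y_1}X}Y_2,\\
N_2&=\sigma_Y[X_1,X_2]-[\sigma_YX_1,X_2]-[X_1,\sigma_YX_2]
  -\sigma_{\rho_{X_2}Y}X_1+\sigma_{\rho_{X_1}Y}X_2,\\
N_3&=[\an{X},\an{Y}]+\an{\sigma_YX}-\an{\rho_XY}.
\end{align*}
Following Mokri \cite{Mokri}, $(\rho,\sigma)$ is a {\em matched pair} if
these three expressions vanish identically. A double Lie algebroid is
{\em vacant} if $K=0$, so that $D=A\times_MB$.

\begin{thm}\label{thm:mp}
The structures on $D=A\times_MB$ which satisfy Condition {\rm I} are
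precisely the action Lie algebroids of pairs of representations
$(\rho,\sigma)$. For such a pair the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $D$ is a double Lie algebroid;
\item[{\rm (ii)}] the semi-direct products $A\ltimes B^*$ and
$A^*\rtimes B$ form a Lie bialgebroid;
\item[{\rm (iii)}] $(\rho,\sigma)$ is a matched pair.
\end{itemize}
\end{thm}

In (ii) we use the standard pairing. The signs used in \cite{Notions} are
obtained by replacing $Y$ by $-Y$. The equivalence of (ii) and (iii) was
also proved by Huebschmann \cite{Hueb}, and the last part of our argument
is close to his.

\medskip

\pf
A weight-preserving differential on $\La(D)$ which extends that of
$\La(A)$ is determined by its restriction
$\Ga B^*\to\Ga(A^*\otimes B^*)$. This is an $A$-connection, and $d^2=0$
says that it is flat. Conversely a flat connection $\rho$ gives such a
differential, namely that of the action Lie algebroid. The first statement
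now follows from Lemma~\ref{lem:one}.

On $P=A^*\times_MB$ we have $\{X_1,X_2\}=[X_1,X_2]$,
$\{X,\psi\}=\rho_X\psi$ and $\{\psi_1,\psi_2\}=0$, where
$\psi,\psi_i\in\Ga B^*$. So $E=A\ltimes B^*$; the sign in
(\ref{eq:pairing}) merely rescales the abelian summand. Likewise
$E^*=A^*\rtimes B$. By Theorem~\ref{thm:reduce}, (i) and (ii) are
equivalent.

The algebra $\La(E)$ is generated by functions $f$, sections
$\phi\in\Ga A^*$, and sections $Y\in\Ga B$. For $u\in\La(E)$ and
$\om\in\La(A)$ we have $[Y,\om]=\sigma_Y\om$ and
$$
\iota_XdY=\rho_XY,\qquad
\iota_X[Y,u]=[Y,\iota_Xu]-\iota_{\sigma_YX}u,\qquad
[dY,\om]=\sum a^i\wedge\sigma_{\rho_{e_i}Y}\,\om,
$$
where $e_i$ is the frame of $A$ dual to the coordinates $a^i$. The first
two rules, with $[dY_1,Y_2]=-[Y_2,dY_1]$, give
$$
\iota_X\SD(Y_1,Y_2)=N_1.
$$
The third then gives
$$
\iota_X\SD(Y,f)
=\an{X}\,\an{Y}f-\an{\rho_XY}f-(\an{Y}\,\an{X}f-\an{\sigma_YX}f)=N_3(X,Y)f.
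$$
Finally, the Cartan formula for $d$ gives
\begin{align*}
(d\sigma_Y\phi-\sigma_Yd\phi)(X_1,X_2)
&=\phi(\sigma_Y[X_1,X_2]-[\sigma_YX_1,X_2]-[X_1,\sigma_YX_2])\\
&\quad+\bigl\{([\an{X_1},\an{Y}]+\an{\sigma_YX_1})\,\phi(X_2)
  -(1\leftrightarrow2)\bigr\},\\
[dY,\phi](X_1,X_2)
&=\bigl\{\an{\rho_{X_1}Y}\,\phi(X_2)-\phi(\sigma_{\rho_{X_1}Y}X_2)\bigr\}
  -(1\leftrightarrow2).
\end{align*}
Subtracting,
$$
\SD(Y,\phi)(X_1,X_2)=\phi(N_2)+N_3(X_1,Y)\,\phi(X_2)-N_3(X_2,Y)\,\phi(X_1).
$$
Now $\SD(Y_1,Y_2)$ lies in $\Ga(A^*\otimes B)$, while $\SD(Y,f)$ and
$\SD(Y,\phi)$ lie in $\La(A)$, and $\SD$ vanishes on
$\La(A)\times\La(A)$. So these formulas determine $\SD$ on generators, and
$\SD=0$ if and only if $N_1=N_2=N_3=0$.
\boom

\section{THE DOUBLE OF AN $\mathcal{LA}$-GROUPOID}
\label{sect:gpd}

An {\em \LA-groupoid} is a Lie groupoid $\Om\rightrightarrows A$, over a
Lie groupoid $G\rightrightarrows M$, such that $\Om\to G$ and $A\to M$ are
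Lie algebroids and the groupoid structure maps are Lie algebroid
morphisms. The source $s$ is required to be fibrewise surjective, and by
inversion so is the target $t$.

Choose linear coordinates $(x,x';a,a')$ on $\Om\to G$ in which $s$ is
$(x;a)$, and put
$$
D'=\ker Ts=\{\dot x=\dot a=0\}\subseteq T\Om .
$$
Since $s$ is a morphism, $d\dot x=(dx)^T$ and $d\dot a=(da)^T$ lie in the
ideal generated by $\dot x$ and $\dot a$. Hence $D'$ is a Lie subalgebroid
of the tangent prolongation $T\Om\to TG$. So is $D=A\Om$, which is the
preimage in $D'$ of the subalgebroid of identities $A\subseteq\Om$. This
structure on $A\Om\to AG$ is the prolonged structure of \cite[\S1]{II}:
the sections by which it is defined there are restrictions of tangent and
core lifts of sections of $\Om$, and their brackets and anchors are the
restricted ones.

Vertically, $D'\to\Om$ is an involutive subbundle of $T\Om$, and $D\to A$
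is the Lie algebroid of the groupoid $\Om$. The dilations of $T\Om\to\Om$
preserve the horizontal structures, by (C). The dilations of $\Om\to G$
are groupoid automorphisms, so their tangents preserve the vertical
structures. By Lemma~\ref{lem:one}, both $D'$ and $D$ satisfy Condition~I.
The side structures of $D$ are the given ones on $A$ and $AG$, since the
projections to these are morphisms.

\begin{thm}\label{thm:gpd}
For any \LA-groupoid $\Om$, the four structures on $(A\Om;A,AG;M)$ form a
double Lie algebroid.
\end{thm}

The proof represents forms of weight one by right-invariant derivations,
an idea which we take from Mehta's treatment of $Q$-groupoids
\cite{Mehta}.

\medskip

\pf
Let $E'$ and $\SD'$ be the dual and the defect belonging to $D'$. We first
show that $\SD'=0$. The vertical anchor of $D'$ is its inclusion in
$T\Om$, which is a morphism. By Proposition~\ref{prop:key}, $\SD'$
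vanishes on $\La(E')\times\La(\Om)$. For $u$ of weight one let $\ad u$ be
the derivation $[u,\cdot\,]$ of $\La(\Om)$. Then $\ad$ carries $d$ to the
commutator with $d$, and by the Jacobi identity it carries brackets to
commutators. The commutator with $d$ is a derivation of the commutator, so
$\ad\SD'(u,w)=0$ for $u,w$ of weight one. But $\ad$ is injective, by
(\ref{eq:key}) and Lemma~\ref{lem:pair}, since $\delta x'$ and $\delta a'$
are fibre coordinates for $D'\to\Om$. Hence $\SD'=0$.

Now consider right translation
$$
r\colon D'\to D,\qquad r(v)=Tm(v,0_{\xi^{-1}})\quad\mbox{for }v\in T_\xi\Om,
$$
where $m$ is the groupoid multiplication. By (C), the tangent of a
morphism is a morphism, as are the projection and zero section of
$T\Om\to\Om$. Since $m$ and inversion are morphisms, $r$ is a morphism of
the horizontal structures. It identifies $D'$ with $\Om\times_AD$, and
hence $E'$ with $\Om\times_AE$. Let $p\colon E'\to E$ be the projection.
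From now on we take the coordinates $y^k$ on $D'$ and $\eta_k$ on $E'$ to
be pulled back from $D$ and $E$.

The pullback $p^*\colon\La(E)\to\La(E')$ equals $t^*$ on $\La(A)$, and is
injective because $t$ is surjective and fibrewise surjective. The bracket
and anchor of $D\to A$ are defined by right-invariant vector fields, which
is to say that $p$ is a Poisson map. So $p^*$ preserves $[\ ,\ ]$. For
$u\in\La(E)$ and $\theta\in\La(D)$ of weight one, Lemma~\ref{lem:pair}
gives
$$
\sch{p^*u}{r^*\theta}=t^*\sch{u}{\theta}.
$$
Apply $d$. Since $r^*$ and $t^*$ commute with $d$, we obtain
$\sch{dp^*u-p^*du}{r^*\theta}=0$. Taking $\theta=y^k$ and using
Lemma~\ref{lem:pair} again, $dp^*u=p^*du$. Thus $p^*$ commutes with $d$ on
generators, and so everywhere. For all $u,w\in\La(E)$ it follows that
$$
p^*\SD(u,w)=\SD'(p^*u,p^*w)=0.
$$
Hence $\SD=0$, and Theorem~\ref{thm:reduce} applies.
\boom

A double Lie groupoid $S$ has two \LA-groupoids, and by \cite{II} the
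canonical involution identifies the prolonged structure of each with the
Lie algebroid of the groupoid structure of the other. The two double Lie
algebroids $A^2S$ and $A_2S$ constructed there are therefore special cases
of Theorem~\ref{thm:gpd}.

\begin{thebibliography}{99}

\bibitem{BCH}
H.~Bursztyn, A.~Cabrera and M.~del Hoyo.
Vector bundles over Lie groupoids and algebroids.
{\em Adv. Math.}, 290:163--207, 2016.

\bibitem{Drinfeld}
V.~G. Drinfel'd.
Quantum groups.
In {\em Proceedings of the International Congress of Mathematicians,
Berkeley, 1986}, pages 798--820. Amer. Math. Soc., 1987.

\bibitem{GR}
J.~Grabowski and M.~Rotkiewicz.
Higher vector bundles and multi-graded symplectic manifolds.
{\em J. Geom. Phys.}, 59:1285--1305, 2009.

\bibitem{GU}
J.~Grabowski and P.~Urba\'nski.
Tangent and cotangent lifts and graded Lie algebras associated with Lie
algebroids.
{\em Ann. Global Anal. Geom.}, 15:447--486, 1997.

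\bibitem{GJMM}
A.~Gracia-Saz, M.~Jotz Lean, K.~C.~H. Mackenzie and R.~A. Mehta.
Double Lie algebroids and representations up to homotopy.
{\em J. Homotopy Relat. Struct.}, 13:287--319, 2018.

\bibitem{GM}
A.~Gracia-Saz and R.~A. Mehta.
Lie algebroid structures on double vector bundles and representation
theory of Lie algebroids.
{\em Adv. Math.}, 223:1236--1275, 2010.

\bibitem{Hueb}
J.~Huebschmann.
Twilled Lie--Rinehart algebras and differential Batalin--Vilkovisky
algebras. arXiv:math/9811069.

\bibitem{KS}
Y.~Kosmann-Schwarzbach.
Exact Gerstenhaber algebras and Lie bialgebroids.
{\em Acta Appl. Math.}, 41:153--165, 1995.

\bibitem{LWX}
Z.-J. Liu, A.~Weinstein and P.~Xu.
Manin triples for Lie bialgebroids.
{\em J. Differential Geom.}, 45:547--574, 1997.

\bibitem{II}
K.~C.~H. Mackenzie.
Double Lie algebroids and second-order geometry, II.
{\em Adv. Math.}, 154:46--75, 2000. Section numbers refer to
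arXiv:dg-ga/9712013.

\bibitem{Notions}
K.~C.~H. Mackenzie.
Notions of double for Lie algebroids. arXiv:math/0011212.

\bibitem{Book}
K.~C.~H. Mackenzie.
{\em General theory of Lie groupoids and Lie algebroids}.
London Math. Soc. Lecture Note Series 213. Cambridge University Press,
2005.

\bibitem{Crelle}
K.~C.~H. Mackenzie.
Ehresmann doubles and Drinfel'd doubles for Lie algebroids and Lie
bialgebroids.
{\em J. Reine Angew. Math.}, 658:193--245, 2011.

\bibitem{MX}
K.~C.~H. Mackenzie and P.~Xu.
Lie bialgebroids and Poisson groupoids.
{\em Duke Math. J.}, 73:415--452, 1994.

\bibitem{Mehta}
R.~A. Mehta.
$Q$-groupoids and their cohomology.
{\em Pacific J. Math.}, 242:311--332, 2009.

\bibitem{MP}
E.~Meinrenken and J.~Pike.
The Weil algebra of a double Lie algebroid.
{\em Int. Math. Res. Not.}, 2021. arXiv:1901.00230.

\bibitem{Mokri}
T.~Mokri.
Matched pairs of Lie algebroids.
{\em Glasgow Math. J.}, 39:167--181, 1997.

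\bibitem{Roytenberg}
D.~Roytenberg.
{\em Courant algebroids, derived brackets and even symplectic
supermanifolds}. PhD thesis, Berkeley, 1999. arXiv:math/9910078.

\bibitem{Vaintrob}
A.~Yu. Vaintrob.
Lie algebroids and homological vector fields.
{\em Russian Math. Surveys}, 52:428--429, 1997.

\bibitem{Voronov}
Th.~Th. Voronov.
$Q$-manifolds and Mackenzie theory.
{\em Comm. Math. Phys.}, 315:279--310, 2012.

\end{thebibliography}

\end{document}
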